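# How the four-point susceptibility of glass-formers depends on the microscopic dynamics: an exact relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The four-point susceptibility $\chi_4(t)$ of a glass-former depends on whether the dynamics conserves energy. This dependence has so far been described by scaling arguments. We obtain it exactly in the thermodynamic limit. The susceptibility is its isothermal value plus a term quadratic in the response to a time-dependent temperature, whose kernel is the autocorrelation of temperature fluctuations. We prove this for fluids with Newtonian dynamics or any global thermostat, under one static hypothesis. We also prove it for lattice models coupled to a diffusing heat field, including kinetically constrained models (KCMs) at all temperatures. The relation gives the difference between microcanonical and Monte Carlo susceptibilities, which can be arbitrarily large. It also gives the full crossover of the four-point structure factor at the heat diffusion length.

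## I. Introduction

Let $F$ be the sum, over $N$ particles or sites, of an observable that measures relaxation between times $0$ and $t$. Its spontaneous fluctuations and its response to temperature are
$$\chi_4=N^{-1}\,\mathrm{Var}\,F,\qquad \chi_T=N^{-1}\,\partial_T\langle F\rangle .$$
When energy is conserved, the Lebowitz–Percus–Verlet formula [4] gives, with $k_B=1$,
$$\chi_4^{NVT}=\chi_4^{NVE}+T^2\chi_T^2/c_V. \tag{1}$$
The last term is widely used to estimate the number of dynamically correlated molecules [1,3].

Equation (1) compares two ensembles for one dynamics. Berthier et al. [1,2] found that $\chi_4$ also changes with the dynamics itself. Within mode-coupling theory (MCT) they predicted that the Brownian, Monte Carlo and Newtonian $NVE$ susceptibilities all scale as $\chi_T$, while the Newtonian $NVT$ one scales as $\chi_T^2$. Their simulations showed the first three to be nearly equal. They argued that one lengthscale governs all cases, and they left open which dynamics and ensemble KCMs describe.

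Szamel and Flenner [5] tested the estimate for Brownian dynamics, and later compared ensembles in molecular dynamics [6]. Franz et al. [7] showed that fluctuations of the initial condition produce a squared singularity even for stochastic dynamics. The role of conserved fields is reviewed in Ref. [8]. To our knowledge, none of this work gives a formula that converts $\chi_4$ from one dynamics to another.

Our main result is such a formula:
$$\boxed{\;\chi_4=\chi_4^{0}+2\int_0^t\!ds\int_0^s\!du\;R(s)\,C(s-u)\,R(t-u)\;} \tag{2}$$
Here $\chi_4^0$ is the susceptibility of the isothermal dynamics, in which the temperature does not fluctuate. The function $R(s)$ is the response of $\langle F\rangle/N$ to the temperature at time $s$, and $C$ is the autocorrelation of temperature fluctuations. Relaxation at time $u$ perturbs the temperature, the perturbation survives until time $s$, and it then modifies relaxation elsewhere. Equation (2) involves no mode-coupling approximation and no proximity to a critical point.

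Several ingredients are known. Averaged correlation functions are insensitive to global thermostats [9], and temperature fluctuations determine the dynamic specific heat [10]. The proofs use Alekseev's variation of constants [11] and a forward–backward decomposition in the spirit of Lyons and Zheng [12].

In Sec. II we reduce Eq. (2) to a decomposition of $F$. We establish this decomposition for fluids in Sec. III and for lattice models in Sec. IV. Section V treats the dependence on wavevector and ensemble, with a summary in Table I, and Sec. VI concludes. Technical estimates are in the appendices.

## II. Temperature fluctuations and dynamic fluctuations

### A. Definitions

In both classes of models, the structural variables are driven by a fluctuating temperature $\theta(s)=T+\delta\theta(s)$, with $\delta\theta$ of order $N^{-1/2}$. Setting $\theta\equiv T$ defines the isothermal dynamics, marked by a superscript $0$. We write
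$$C(u)=N\,\mathrm{Cov}\big(\theta(0),\theta(u)\big).$$

To define $R$, start from equilibrium at time $0$ and impose a temperature $T+\delta T(s)$. To first order,
$$\delta\langle F\rangle=N\int_0^t R(s)\,\delta T(s)\,ds. \tag{3}$$
The dependence of $R$ on $t$ is implicit. We take $N\to\infty$ at fixed $t$ and $T$, and $\|\cdot\|_p$ denotes the $L^p$ norm in equilibrium.

### B. A two-sided decomposition

We shall prove that, for every $s\in[0,t]$,
$$F=F_s+N\!\int_s^t\!R(u)\,\delta\theta(u)\,du+N\!\int_0^s\!R(t-u)\,\delta\theta(u)\,du+\sqrt N\,\epsilon_s, \tag{4}$$
where

- (a) $\sup_s\|\epsilon_s\|_2\to0$;
- (b) $F_s$ is uncorrelated with $\theta(s)$;
- (c) $N^{-1}\mathrm{Var}\,F_0-\chi_4^0\to0$.

These properties imply Eq. (2). Let $J=N\int_0^tR\,\delta\theta\,ds$. Equation (4) at $s=0$ and property (c) give
$$\chi_4^0=\chi_4-\frac2N\,\mathrm{Cov}(F,J)+\frac1N\,\mathrm{Var}\,J+o(1). \tag{5}$$
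The covariance of Eq. (4) with $\theta(s)$ is, by (a) and (b),
$$\mathrm{Cov}\big(F,\theta(s)\big)=\int_s^t\!R(u)\,C(u-s)\,du+\int_0^s\!R(t-u)\,C(s-u)\,du+o(1).$$
Multiply this by $2R(s)$ and integrate over $s$. The left side becomes $2\,\mathrm{Cov}(F,J)/N$. The first term on the right becomes $\mathrm{Var}\,J/N$ and cancels in Eq. (5). The second term gives Eq. (2).

With $\epsilon=\sup_s\|\epsilon_s\|_2$, the error in Eq. (2) is that of (c), plus a term of order $\epsilon\,(1+\sqrt{\chi_4^0}+\|R\|)$. Here $\|R\|=\int_0^t|R|\,ds$.

It is convenient to write the result as
$$\chi_4=\chi_4^0+2\int_0^tC(u)\,\Omega(u)\,du,\qquad \Omega(u)=\int_u^tR(s)\,R(t+u-s)\,ds. \tag{6}$$

## III. Newtonian and thermostatted fluids

### A. Models and observables

Consider $N$ particles of unit mass in a periodic box, at density $\rho$ in dimension $d$. The potential energy is $U=\sum_{i<j}v(x_i-x_j)$. We take $v$ smooth, even, non-negative and of finite range, with $v(0)>0$. Repulsive spheres whose core is capped at an arbitrarily large fixed height are an example. Mixtures require no change in the argument.

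Set $n_f=dN-1$ and write the momenta as $p=\sqrt\theta\,w$, where $\theta=|p|^2/n_f$. With $X=(x,w)$, $g=-\nabla U$ and $\alpha=g\cdot w/n_f$, Newton's equations become
$$\dot X=V_\theta(X)\equiv\big(\theta^{1/2}w,\;\theta^{-1/2}(g-\alpha w)\big),\qquad \dot\theta=2\theta^{1/2}\alpha. \tag{7}$$

A *global thermostat* rescales all momenta by a common factor and preserves the canonical distribution. The Nosé–Hoover thermostat and stochastic velocity rescaling [13] are examples. Such a thermostat changes only the equation for $\theta$.

In all these cases $X(s)$ is independent of $\theta(s)$. Its law is $\nu=\mu\otimes\sigma$, where $\mu\propto e^{-U/T}$ and $\sigma$ is uniform on the sphere $|w|^2=n_f$. The variable $\theta$ has a Gamma distribution, so $\|\delta\theta\|_p=O(N^{-1/2})$ for every $p$. Moreover $C(0)\to T^2/c_\infty$, with $c_\infty=d/2$.

The isothermal dynamics is the flow $\Phi_s$ of $V_T$, which is Gaussian isokinetic dynamics [9]. It preserves $\nu$, because the divergence of $V_T$ on the sphere, $-g\cdot w/\sqrt T$, cancels $V_T\cdot\nabla(-U/T)$.

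The observable is $F=G(X(0),X(t))$, with
$$G(X,X')=\sum_if(x_i'-x_i).$$
The function $f$ is even and periodic. It and its first two derivatives are bounded uniformly in $N$. The choice $f(x)=\cos(k\cdot x)$ gives the self-intermediate scattering function.

We need one hypothesis, which concerns only the Gibbs measure.

**(P)** There is $\gamma\in(0,1]$ such that $\mathrm{Var}_\mu A\le N^{1-\gamma}\|\nabla A\|_4^2$ for all smooth $A$ and large $N$.

This holds whenever the longest relaxation time of Brownian dynamics is at most $N^{1-\gamma}$. In an ergodic liquid that time is expected to be set by diffusion across the box, and so to grow as $N^{2/d}$. Thus (P) is the expected behavior for $d\ge3$, however slow the liquid. Appendix A proves it for $d\ge3$ and $\rho\int(1-e^{-v/T})\,dx<1/3$.

### B. Result and derivation

**Theorem 1.** *Assume (P). For Newtonian dynamics in the canonical ensemble, and for every global thermostat, Eq. (2) holds with an error at most $N^{-\gamma/2+o(1)}(1+\sqrt{\chi_4^0})$.*

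*Proof.* Write $Y\prec a$ if $\|Y\|_p\le aN^{o(1)}$ for every $p<\infty$, uniformly in the time arguments. For $u\le s$, define
$$Q_{u,s}(Y,Y')=G(\Phi_{-u}Y,\Phi_{t-s}Y'),\qquad Q(u,s)=Q_{u,s}\big(X(u),X(s)\big).$$
Thus $Q(u,s)$ keeps the true trajectory on $[u,s]$ and continues it isokinetically on both sides.

We have $Q(0,t)=F$. We set $F_s=Q(s,s)$. This is a function of $X(s)$ alone, and it has the isokinetic law of $F$. Properties (b) and (c) therefore hold exactly.

Let $W=\partial_TV_T$, and let $\mathrm D_1,\mathrm D_2$ be the derivatives with respect to $Y,Y'$. Since
$$\frac{d}{ds}\,\Phi_{t-s}X(s)=\mathrm D\Phi_{t-s}\,[V_{\theta(s)}-V_T],$$
we obtain
$$\partial_sQ(u,s)=N\,\delta\theta(s)\,r(u,s)+\text{remainder},\qquad r(u,s)=N^{-1}\,\mathrm D_2Q_{u,s}\,W. \tag{8}$$
The diagonal value $r(s,s)=r_s(X(s))$ is a function of $X(s)$ alone. Appendix A shows that
$$\text{remainder}\prec1,\qquad r_s\prec1,\qquad |\nabla r_s|\prec N^{-1/2},\qquad r(u,s)-r(s,s)\prec N^{-1/2}. \tag{9}$$

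Applying Eq. (8) to an imposed temperature shows that $\langle r_s\rangle_\nu=R(s)$. The sphere has Poincaré constant $1$, so (P) and Eq. (9) give $\mathrm{Var}_\nu\,r_s\le N^{-\gamma+o(1)}$. Since $X(s)$ and $\theta(s)$ are independent,
$$\big\|\partial_sQ(u,s)-NR(s)\,\delta\theta(s)\big\|_2\le N^{(1-\gamma)/2+o(1)}. \tag{10}$$

The same argument applies to $\partial_uQ$, with $r_s$ replaced by $\tilde r_u(Y)=N^{-1}\mathrm D_1Q_{u,u}(Y,Y)\,W(Y)$. The reversal $\mathcal T(x,w)=(x,-w)$ preserves $\nu$ and satisfies
$$\mathcal T\Phi_s=\Phi_{-s}\mathcal T,\qquad \mathrm D\mathcal T\,W=-W\circ\mathcal T.$$
Because $f$ is even, $Q_{u,u}(Y,Y')=Q_{t-u,t-u}(\mathcal TY',\mathcal TY)$. Hence $\tilde r_u=-r_{t-u}\circ\mathcal T$, and
$$\big\|\partial_uQ(u,s)+NR(t-u)\,\delta\theta(u)\big\|_2\le N^{(1-\gamma)/2+o(1)}. \tag{11}$$

Inserting Eqs. (10) and (11) into
$$Q(0,t)=Q(s,s)+\int_s^t\partial_{s'}Q(s,s')\,ds'-\int_0^s\partial_uQ(u,t)\,du$$
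gives Eq. (4), with $\epsilon\le N^{-\gamma/2+o(1)}$. ∎

As a check, consider the ideal gas. There $C=T^2/c_V$ and $R=\chi_T/t$ are constant, and Eq. (2) reduces to Eq. (1).

## IV. Lattice models with a conserved energy

### A. Models and observables

Consider spins $\eta_x$ with finitely many values, on a torus of $N=L^d$ sites. The energy $H=\sum_xh_x$ is translation invariant and of finite range.

There are finitely many local moves $m:\eta\mapsto\eta^m$ per site, each its own inverse, such as flips or exchanges. At inverse temperature $b$, a move with energy cost $\Delta$ has a local, translation invariant rate obeying
$$k_m(\eta;b)=e^{-b\Delta}\,k_m(\eta^m;b).$$
The rates and their first two $b$-derivatives are bounded. They may vanish, so kinetic constraints are allowed. The isothermal dynamics is the Monte Carlo dynamics at $b=\beta=1/T$.

We assume the following about the Gibbs measure $\mu$.

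**(M)** It converges as $L\to\infty$. Uniformly in $L$, the covariance of two functions bounded by $1$ is at most a constant, times the sizes of their supports, times a decaying exponential of the distance between the supports.

This holds at every temperature for the usual KCMs, whose Gibbs measure is a product.

To conserve energy, divide the torus into a fixed number of cubic cells $a$ of $n$ sites each. Each cell has a reservoir of energy $nc_\infty\theta_a$, which represents the fast vibrations, as in Creutz's demon method and the Gaussian ensemble [14]. A move in cell $a$ lowers $\theta_a$ by $\Delta/(nc_\infty)$. It occurs at rate $k_m(\eta;b_m)$, where
$$b_m=\beta-T^{-2}\Big(\delta\theta_a-\frac{\Delta}{2nc_\infty}\Big).$$
Between moves, heat flows according to
$$c_\infty\,d\theta=-\Lambda\,\delta\theta\,ds+\sqrt{2T^2\Lambda/n}\;d\mathcal B. \tag{12}$$
Here $\mathcal B$ is a vector of independent Brownian motions and $\Lambda$ is a fixed, symmetric, non-negative matrix. When $\Lambda$ is a discrete Laplacian, the total energy is conserved. Adding a multiple of the identity describes an external thermostat.

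The process is reversible with respect to
$$\mu(\eta)\prod_a e^{-nc_\infty\delta\theta_a^2/2T^2}.$$
Indeed, a move multiplies this weight by $e^{-b_m\Delta}$, and the reverse move has the same $b_m$.

Let $f_x$ be a bounded, translation covariant function of the history near $x$ during $[0,t]$, invariant under time reversal. Overlaps and persistence functions are of this kind.

Let $\phi$ be a real eigenvector of $\Lambda$ with eigenvalue $\kappa$. We regard it as a function on sites that is constant in each cell, normalized by $\sum_x\phi_x^2=N$. We set
$$F=\sum_x\phi_xf_x,\qquad \delta\theta=N^{-1}\sum_x\phi_x\,\delta\theta_{a(x)}.$$
For a plane wave, $\mathrm{Var}\,F/N$ is the four-point structure factor $S_4(q,t)$. The quantities $R$ and $\chi_4^0$ are always defined with $\phi\equiv1$.

### B. Result and derivation

**Theorem 2.** *Assume (M). As $L\to\infty$, $\mathrm{Var}\,F/N$ converges to the right side of Eq. (2). The Laplace transform of $C$ is*
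$$\hat C(z)=\frac{T^2}{z\,c(z)+\kappa},\qquad c(z)=c_\infty+\hat R_H(z), \tag{13}$$
*where $R_H(u)$ is the isothermal response of $H/N$ to the temperature a time $u$ earlier.*

*Proof of Eq. (2).* Keep the true spin history on $[u,s]$. Continue it forward from $\eta(s)$ and backward from $\eta(u)$ by independent isothermal dynamics. Let $\psi_x(u,s)$ be the resulting average of $f_x$, and let $\Psi=\sum_x\phi_x\psi_x$. Then $\Psi(0,t)=F$.

Let $\nabla_m\Psi$ be the change of $\Psi$ when move $m$ is appended at time $s$. Under isothermal dynamics, $\Psi(u,s)$ is a martingale in $s$. Between jumps it therefore obeys $\partial_s\Psi=-\sum_mk_m(\eta;\beta)\nabla_m\Psi$. Under the true dynamics this gives
$$d\Psi=dM+\sum_m\big[k_m(\eta;b_m)-k_m(\eta;\beta)\big]\nabla_m\Psi\,ds, \tag{14}$$
where $M$ is a martingale whose variance grows at the mean rate $\sum_m\langle k_m(\eta;b_m)(\nabla_m\Psi)^2\rangle$.

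Appendix B shows that $|\nabla_m\psi_x|$ decays exponentially with the distance from $m$ to $x$. In particular, $\nabla_m\Psi$ is bounded. We now simplify the drift in Eq. (14) in three steps, with errors measured in $L^2$.

1. With $\dot k_m=-T^{-2}\partial_bk_m|_\beta$, the bracket equals $\dot k_m\,\delta\theta_{a(m)}+O(\delta\theta_{a(m)}^2+1/n)$. The remainder contributes $O(1)$.

2. In the term $\phi_x\nabla_m\psi_x$, replace $\delta\theta_{a(m)}$ by $\delta\theta_{a(x)}$. Only pairs in different cells are affected, so the error is $O(N^{1/2-1/d})$. The drift is now
$$\sum_a\phi_a\,\delta\theta_a\sum_{x\in a}r_x,\qquad r_x=\sum_m\dot k_m\nabla_m\psi_x.$$

3. The isothermal mean of $r_x$ does not depend on $u$, by the tower property. It equals $R(s)$, by Eq. (14) applied to an imposed temperature. Appendix B shows that $n^{-1}\sum_{x\in a}r_x-R(s)\to0$ in $L^4$, uniformly in $u\le s$.

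Since $\|\delta\theta_a\|_4=O(N^{-1/2})$, the drift equals $NR(s)\,\delta\theta(s)+o(\sqrt N)$.

Now write
$$F=\Psi(s,s)+[\Psi(0,t)-\Psi(0,s)]+[\Psi(0,s)-\Psi(s,s)].$$
Apply Eq. (14) to the first bracket. For the second, apply it to the time-reversed process, which has the same law. This gives Eq. (4), with $F_s$ equal to $\Psi(s,s)$ plus two martingale increments.

Both increments have zero mean given the state at time $s$. The term $\Psi(s,s)$ depends only on $\eta(s)$, which is independent of $\theta(s)$. This proves (b). Finally,
$$\mathrm{Var}\,F_0=\mathrm{Var}_\mu\Psi(0,0)+\int_0^t\sum_m\big\langle k_m(\eta;b_m)\,(\nabla_m\Psi(0,s))^2\big\rangle\,ds.$$
The isothermal variance of $F$ has the same expression, with $b_m=\beta$ and isothermal averages. The first terms are identical. By Appendix B, each of the $O(N)$ other terms differs by $o(1)$, uniformly, and the isothermal variance is $N\chi_4^0+o(N)$. This proves (c).

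*Proof of Eq. (13).* Let $H_\phi=\sum_x\phi_xh_x$. The change of $H_\phi+Nc_\infty\delta\theta$ during $[0,t]$ is the sum of three terms:

- the conduction term $-\kappa N\int_0^t\delta\theta\,ds$;
- a noise that is uncorrelated with $\theta(0)$;
- a sum over the moves that occur near cell boundaries.

The last sum changes sign under time reversal. It is therefore half the difference of a forward and a backward martingale, and its variance is $O(N^{1-1/d})$.

Equation (4) at $s=0$ does not use the symmetry of $f_x$, so it applies to $H_\phi(t)$. Taking the covariance of the energy balance with $\theta(0)$, and using $C(0)=T^2/c_\infty$, gives
$$c_\infty C(t)+\int_0^t\big[R_H(t-s)+\kappa\big]\,C(s)\,ds=T^2+o(1). \tag{15}$$
By Gronwall's lemma, $C$ converges to the solution of this Volterra equation. Its Laplace transform is Eq. (13). ∎

Equation (15) also holds for the Newtonian fluid, with $H=U$ and $\kappa=0$. It follows by applying Eq. (10) to the observable $U(t)$, and it is the relation of Ref. [10].

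## V. Dependence on wavevector and ensemble

From now on we assume that $\chi_4^0$ and $c_V$ stay bounded as $N\to\infty$, which is automatic on the lattice. We omit terms that vanish in this limit.

### A. Two lengthscales in $S_4(q,t)$

For heat conduction with conductivity $\lambda$, one has $\kappa=\lambda q^2$ at wavelengths larger than a cell. Keeping $\Lambda$ fixed as $L\to\infty$ describes the regime in which the heat diffusion length
$$\ell_T=\sqrt{\lambda t/c_V}$$
is much larger than the isothermal correlation length $\xi$. This regime is realistic. A thermal diffusivity of $10^{-7}\,\mathrm{m^2/s}$ and $t=100$ s give $\ell_T\approx3$ mm.

Equations (6) and (13) determine $S_4(q,t)$ throughout the range $q\ll1/\xi$. As $\kappa\to0$, it tends to $\chi_4^{NVT}$.

For large $\kappa$, note that $C\ge0$ by reversibility, and that Eq. (13) gives $\kappa\hat C(z)\to T^2$ for every $z>0$. The measure $\kappa C(u)\,du$ therefore concentrates at $u=0$ with mass $T^2$. Since $\Omega$ is continuous,
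$$S_4(q,t)=\chi_4^0+\frac{2T^2}{\lambda q^2}\int_0^tR(s)\,R(t-s)\,ds+o(\kappa^{-1}). \tag{16}$$

The entire excess due to energy conservation thus sits at $q\lesssim1/\ell_T$. For $1/\ell_T\ll q\ll1/\xi$, $S_4$ has a plateau at the Monte Carlo value. A $q$-dependent contribution from conserved fields was anticipated in Refs. [1,2,8]. Theorem 2 gives its amplitude and shape.

### B. Microcanonical and isothermal susceptibilities

Take an isolated system and $\phi\equiv1$. Let $\Delta c=c_V-c_\infty$ be the specific heat carried by $H$, with $H=U$ for the fluid. Define
$$\chi_H(s)=\frac{\mathrm{Cov}^0\big(F,H(s)\big)}{NT^2}.$$

The total energy $E$ satisfies $\mathrm{Cov}(F,E)=NT^2\chi_T$ and $\mathrm{Cov}(\theta(u),E)=T^2$. Also $\mathrm{Cov}(F_s,E)=NT^2\chi_H(s)$, as one sees by evaluating $E$ at time $s$. The covariance of Eq. (4) with $E$ is therefore
$$\chi_T=\chi_H(s)+\int_s^tR(u)\,du+\int_0^sR(t-u)\,du. \tag{17}$$
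So $\chi_H$ is itself determined by response functions. Multiplying Eq. (17) by $2R(s)$ and integrating gives
$$2\int_0^t\Omega\,du=\chi_T^2-\chi_H(0)^2-2\int_0^tR\,\chi_H\,ds .$$

Let $\tilde C=C-T^2/c_V$. Combining the last equation with Eqs. (1) and (6), we find
$$\chi_4^{NVE}-\chi_4^0=2\int_0^t\tilde C\,\Omega\,du-\frac{T^2}{c_V}\Big[\chi_H(0)^2+2\int_0^tR\,\chi_H\,ds\Big]. \tag{18}$$
This is the exact counterpart of the approximate equality proposed in Refs. [1,2].

The function $\tilde C$ is the autocorrelation of $\theta$ after its linear regression on $E$ has been removed. Hence $|\tilde C|\le\tilde C(0)=T^2\Delta c/(c_\infty c_V)$. The Cauchy–Schwarz inequality gives $T^2\chi_H^2\le\Delta c\,\chi_4^0$. It follows that
$$\big|\chi_4^{NVE}-\chi_4^0\big|\le\frac{\Delta c}{c_V}\Big(\chi_4^0+\frac{2T^2\|R\|^2}{c_\infty}\Big)+\frac{2T\|R\|}{c_V}\sqrt{\Delta c\,\chi_4^0}. \tag{19}$$
The two susceptibilities coincide when the structural variables carry no heat. The next example shows that they can otherwise be very different.

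### C. A solvable example

Take independent units $\eta_x\in\{0,1\}$ with $H=\sum_x\eta_x$, and let $f_x$ be the persistence, with average $P(t)$. The units have heat-bath rates multiplied by a factor that equals $\Gamma e^{-B(b-\beta)}$ near $b=\beta$. Thus $B$ is an activation barrier.

At fixed $\Gamma$, the isothermal dynamics does not depend on $B$, and $\chi_4^0=P(1-P)\le1/4$. The barrier only changes the speed of time, so it adds the constant $(B/T^2)\,\partial_tP$ to $R$. For large $B$, therefore, $R=\chi_T/t+O(1)$ with $\chi_T$ of order $B$, while $\chi_H$ is unchanged.

Here $R_H(u)=\Delta c\,\Gamma e^{-\Gamma u}$, and Eq. (13) gives
$$\tilde C(u)=\frac{T^2\Delta c}{c_\infty c_V}\,e^{-\Gamma c_Vu/c_\infty}.$$
With $\mathcal S(y)=2(y-1+e^{-y})/y^2$, Eq. (18) becomes
$$\chi_4^{NVE}=\frac{T^2\chi_T^2}{c_V}\,\frac{\Delta c}{c_\infty}\;\mathcal S\!\Big(\frac{c_V\Gamma t}{c_\infty}\Big)+O(B). \tag{20}$$
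The ratio $\chi_4^{NVE}/\chi_4^0$ grows as $B^2$. The two terms on the right of Eq. (1) remain in a fixed proportion, so the estimate of Ref. [3] does not become exact as $\chi_T$ grows.

If the two levels are degenerate ($H=0$), then $R=\chi_T/t$ and $C(u)=(T^2/c_V)\,e^{-\kappa u/c_V}$ exactly. In that case
$$S_4(q,t)=P(1-P)+\frac{T^2\chi_T^2}{c_V}\,\mathcal S(q^2\ell_T^2). \tag{21}$$
The function $\mathcal S$ is the one found in Ref. [2] for diffusing facilitation defects. Here it arises from heat diffusion alone. Ref. [1] warned that local activated processes can produce a large $\chi_T$, and Eq. (21) shows how they appear in $S_4$.

### D. Which dynamics do KCMs describe?

Theorem 2 answers the question raised in Ref. [2], for KCMs coupled to reservoirs as above. A heat-bath KCM computes $\chi_4^0$, which is also the plateau of $S_4$ in Eq. (16). The reservoirs leave its averaged dynamics unchanged and supply the specific heat that it lacks at low temperature. The canonical and microcanonical susceptibilities then follow from Eqs. (6) and (18). In particular,
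$$|\chi_4^{NVT}-\chi_4^0|\le2T^2\|R\|^2/c_\infty .$$

For the one-spin facilitated model, Ref. [2] finds peak values $|\chi_T|\sim T^{-2}$ and $\chi_4^0\sim e^{1/T}$. If $\|R\|$ is of the order of $|\chi_T|$, which we have not proved, then all dynamics and ensembles agree to leading order at low temperature.

| Dynamics | Temperature correlator | Susceptibility |
|---|---|---|
| Monte Carlo or isokinetic | $C=0$ | $\chi_4^0$ |
| Energy conserving, $NVT$ | $\hat C=T^2/[z\,c(z)]$ | Eq. (6) |
| Energy conserving, $NVE$ | $\tilde C=C-T^2/c_V$ | Eq. (18) |
| Global thermostat | $C$ of the thermostatted fluid | Eq. (6) |
| Heat conduction at wavevector $q$ | $\hat C=T^2/[z\,c(z)+\lambda q^2]$ | Eqs. (6), (16) |

**Table I.** The same isothermal functions $\chi_4^0$ and $R$ enter every row.

## VI. Conclusions and perspectives

The effect of energy conservation on $\chi_4$ is fixed by a response function and a two-point function. This turns the scaling predictions of Refs. [1,2] on ensemble and dynamics dependence into identities. It also separates $\chi_4$ into an isothermal part and a part carried by heat. A theory of cooperative motion, whether MCT or facilitation, needs to supply only $\chi_4^0$, $R$ and the dynamic specific heat.

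The results have three limitations.

1. For supercooled fluids, Theorem 1 is conditional on (P).
2. The isothermal reference for fluids is isokinetic dynamics. Its agreement with Brownian dynamics in the $\alpha$-regime is plausible, but it is not proved here. On the lattice, the reference is Monte Carlo dynamics itself.
3. The wavevector dependence is established only when heat is the sole field that propagates on large scales. A liquid also has sound and shear modes.

We expect these modes to lead to a matrix version of Eq. (2). Establishing it is the natural next step.

## Appendix A: Estimates for the fluid

We write $\lesssim$ for an inequality up to a constant independent of $N$. The Euclidean and maximum norms of a vector are $|\cdot|_2$ and $|\cdot|_\infty$.

### 1. Local density

Divide the box, of volume $\mathcal V$, into cubes so small that $v\ge v_0>0$ for any two particles in one cube. Let $Z_j$ be the configurational integral of $j$ particles. Jensen's inequality gives $Z_{j+1}\ge Z_j\,\mathcal V\,e^{-\beta\rho\int v}$ for $j<N$. Since $v\ge0$, a cube of volume $\omega$ holds at least $j$ particles with probability at most
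$$\binom Nj\,\omega^j\,e^{-\beta v_0j(j-1)/2}\,\frac{Z_{N-j}}{Z_N}\le\big(\rho\,\omega\,e^{\beta\rho\int v}\big)^j\,e^{-\beta v_0j(j-1)/2}.$$

Let $K$ be one plus the largest number of particles that interact with a single particle. A union bound over cubes gives $e^{aK}\prec1$ for every constant $a$. Also $K_w\equiv1+|w|_\infty\prec1$. Along a stationary isokinetic trajectory, Jensen's inequality in time gives $\exp(a\int K\,ds)\prec1$.

### 2. Derivatives of the flow

We have $|g|_\infty\lesssim K$ and $|w|_2\lesssim\sqrt N$. The Hessian of $U$ has norm $\lesssim K$ for both vector norms, and $|\mathrm D^2g(a,e)|_2\lesssim K|a|_\infty|e|_2$. Therefore
$$|\alpha|\lesssim K,\qquad|\mathrm D\alpha\,e|\lesssim KN^{-1/2}|e|_2,\qquad|\mathrm D^2\alpha(a,e)|\lesssim KN^{-1/2}|a|_\infty|e|_2 .$$

Let $Z$ be either of the fields $(w,0)$ and $(0,g-\alpha w)$, or a fixed combination of them such as $V_T$ or $W$. Then
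$$|Z|_\infty\lesssim KK_w,\qquad|\mathrm DZ\,e|_2\lesssim K|e|_2,$$
$$|\mathrm DZ\,e|_\infty\lesssim K|e|_\infty+KK_wN^{-1/2}|e|_2,\qquad|\mathrm D^2Z(a,e)|_2\lesssim K|a|_\infty|e|_2 .$$

Gronwall's lemma, applied to the variational equations in the order shown, gives
$$|\mathrm D\Phi_se|_2\prec|e|_2,\qquad|\mathrm D\Phi_sa|_\infty\prec|a|_\infty,\qquad|\mathrm D^2\Phi_s(a,e)|_2\prec|a|_\infty|e|_2 .$$
These are bounds on operator norms, valid for $|s|\le t$ and an initial point of law $\nu$.

The observable satisfies $|\mathrm DG\,e|\lesssim\sqrt N|e|_2$ and $|\mathrm D^2G(a,e)|\lesssim\sqrt N|a|_\infty|e|_2$. The same holds for $U$ with an extra factor $K$. The chain rule and Hölder's inequality then give
$$|\mathrm DQ_{u,s}\,e|\prec\sqrt N\,|e|_2,\qquad|\mathrm D^2Q_{u,s}(a,e)|\prec\sqrt N\,|a|_\infty|e|_2, \tag{A1}$$
whenever $Y$ and $Y'$ each have law $\nu$, however they are correlated.

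### 3. Proof of Eq. (9)

The field $V_\theta-V_T-\delta\theta\,W$ is a combination of the two fields $Z$ with coefficients $\prec1/N$. Since $|Z|_2\prec\sqrt N$, Eq. (A1) bounds the remainder in Eq. (8) and gives $r_s\prec1$.

Next,
$$N\,\mathrm Dr_s\,e=\mathrm D^2Q_{s,s}\big((0,W),(e,e)\big)+\mathrm D_2Q_{s,s}\,\mathrm DW\,e\;\prec\;\sqrt N\,|e|_2,$$
which is the gradient bound.

Finally, $r(u,s)$ depends on $u$ only through the point $\Phi_{-u}X(u)$. This point moves with velocity $\mathrm D\Phi_{-u}[V_{\theta(u)}-V_T]$, whose Euclidean norm is $\prec1$. Hence $\partial_ur\prec N^{-1}\sqrt N\,|\mathrm D\Phi_{t-s}W|_\infty\prec N^{-1/2}$. Integrating over $u$ completes the proof.

### 4. A regime in which (P) holds

Let $I=\int(1-e^{-\beta v})\,dx$. Given all other particles, the density of $x_i$ is at most $1/[\mathcal V(1-\rho I)]$, and at least $e^{-aK}/\mathcal V$ for some constant $a$. Moving one other particle changes this law by at most $2I/[\mathcal V(1-\rho I)]$ in total variation. The Dobrushin coefficient is thus at most $D=2\rho I/(1-\rho I)$, which is below $1$ when $\rho I<1/3$.

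Wu's theorem [15] states that in this case $(1-D)\,\mathrm{Var}_\mu A\le\sum_i\langle\mathrm{Var}_iA\rangle$, where $\mathrm{Var}_i$ is the conditional variance in $x_i$. The two density bounds and the Poincaré inequality on the torus give
$$\mathrm{Var}_\mu A\lesssim N^{2/d}\big\langle e^{aK}|\nabla A|^2\big\rangle\le N^{2/d+o(1)}\,\|\nabla A\|_4^2 .$$
This is (P) for any $\gamma<1-2/d$.

## Appendix B: Estimates for the lattice models

We use the standard graphical construction [16]. Each move has a Poisson clock whose rate $k_{\max}$ bounds all the rates. Each ring carries a mark uniform in $[0,k_{\max}]$, and the move is made if the mark is below the current rate. Constants may depend on $t$.

### 1. Locality

Under isothermal dynamics, a change at distance $l$ can reach $x$ only through a chronological chain of neighboring rings, whose number is at least proportional to $l$. The probability of such a chain within time $t$ is exponentially small in $l$.

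Call a bounded functional *quasi-local* at $x$ if altering the history beyond distance $l$ changes it by an amount exponentially small in $l$. The chain bound shows that $\psi_x$ is quasi-local. Hence $|\nabla_m\psi_x|$ decays exponentially. It follows that $r_x$ is quasi-local at $x$, and that $k_m(\eta;\beta)(\nabla_m\Psi)^2$ is quasi-local at $m$.

### 2. Isothermal averages

Under isothermal dynamics, a quasi-local functional is exponentially close in $L^2$ to a function of the initial spins and clocks within distance $l$. By (M), the averages of $f_x$ and $r_x$ therefore converge as $L\to\infty$, and their covariances decay exponentially with distance.

Thus $n^{-1}\sum_{x\in a}r_x$ has variance $O(1/N)$, and $\chi_4^0$ has a finite limit. The isothermal variance of $F$ is $N\chi_4^0+O(N/L)$, because only pairs in different cells feel the variation of $\phi$.

### 3. Comparison with the true dynamics

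Run the true and isothermal processes from the same spins, with the same clocks and marks. Call a ring *exceptional* if its mark lies between $k_m(\eta;b_m)$ and $k_m(\eta;\beta)$, evaluated in the true process. Each clock has on average $O(N^{-1/2})$ exceptional rings.

The two histories agree within distance $l$ of $x$ unless one of two events occurs. Either there is an exceptional ring within distance $2l$, or a chain of rings arrives from distance $2l$. For $l=(\ln N)^2$, both probabilities tend to zero.

Every quasi-local functional therefore differs between the two processes by $o(1)$ in $L^1$, uniformly in its position and time arguments. Since it is bounded, the same is true in $L^4$. Together with the isothermal estimates above, this proves the statements used in Sec. IV B.
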